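\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf A short proof of the probabilistic representation for an elliptic boundary value problem with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Chen, Sun and Zhang on the existence, uniqueness and probabilistic representation of continuous solutions to the Dirichlet problem for non-symmetric elliptic operators with singular coefficients. Their one-sided hypothesis makes the distributional potential a function minus a positive measure, so ordinary It\^o calculus applies. One explicit supersolution gives both existence and uniform integrability. Continuity follows from a differential inequality for $u+\varepsilon u^2$. Regularity theory is used only for the principal part of the operator.
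\end{abstract}

\section{Introduction and the Main Theorem}

Let $D\subset\R^d$ be a bounded Lipschitz domain. This note concerns the problem
\begin{equation}\label{bvp}
Lu=0\ \text{ in } D,\qquad u=f\ \text{ on }\partial D,
\end{equation}
where
\[
Lu=L^0u+\langle b,\nabla u\rangle+(c-\dv\hat b)u,\qquad
L^0u=\frac12\sum_{i,j=1}^d\frac{\partial}{\partial x_j}\Big(a_{ij}\frac{\partial u}{\partial x_i}\Big).
\]
All coefficients are Borel measurable. The matrix $A=(a_{ij})$ need not be symmetric, and for some $0<\lambda\le1$,
\begin{equation}\label{ell}
\langle A(x)\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad |a_{ij}(x)|\le1/\lambda,\qquad x\in D,\ \xi\in\R^d.
\end{equation}
Outside $D$ we take $A=I$, $b=\hat b=0$ and $c=0$. The forms of $L^0$ and $L$ are
\begin{align*}
\cE^0(u,v)&=\frac12\sum_{i,j=1}^d\int a_{ij}\frac{\partial u}{\partial x_i}\frac{\partial v}{\partial x_j}\,dx,\\
\cE(u,v)&=\cE^0(u,v)-\int_D\big(\langle b,\nabla u\rangle v+\langle\hat b,\nabla(uv)\rangle+cuv\big)\,dx.
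\end{align*}
A subscript $\gamma$ on a form means that $\gamma\int uv\,dx$ is added.

A \emph{weak solution} of $Lu=0$ is a function $u\in H^{1,2}_{loc}(D)$ with $\cE(u,\phi)=0$ for all $\phi\in C_0^\infty(D)$. The definition in \cite{CSZ} has $H^{1,2}(D)$ here, but for general continuous boundary data it must be read locally. Indeed, as in Hadamard's example, the harmonic function in the unit disc with boundary values $\sum_n2^{-n}\cos(4^n\vartheta)$ has infinite Dirichlet integral. Theorem \ref{main} says exactly when $u\in H^{1,2}(D)$, so it covers both readings.

The probabilistic study of (\ref{bvp}) began with Kakutani \cite{Kak}. For symmetric $A$, Chen and Zhao \cite{CZhao} treated singular $b$ and $c$ with $\hat b=0$. Chen and Zhang \cite{CZhang} then included $\dv\hat b$ by time reversal and an $h$-transform, which needs an $L^p$ gradient estimate and hence a further condition on $A$. Coefficients that are measures were later studied in \cite{YZ}. When $c-\dv\hat b\le0$, the analytic theory goes back to Stampacchia \cite{Sta} and Trudinger \cite{Tru}.

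The theorem below is due to Chen, Sun and Zhang \cite[Theorem 1.1]{CSZ}. Their proof extends \cite{CZhao} to non-symmetric $A$, mollifies $\hat b$ and $c$, and passes to the limit using heat kernel bounds for the diffusion with drift $b$. It takes interior continuity from Morrey's theorem for $L$, and obtains uniqueness from a non-symmetric Nakao integral. None of these steps is needed here.

To state the theorem, let $X=(X_t,P_x)$ be the diffusion associated with the Dirichlet form $(\cE^0,H^{1,2}(\R^d))$. It is conservative and has a transition density. Let $\tau_O$ be its exit time from an open set $O$, and let $\tilde a=(A+A^*)/2$, where $^*$ denotes transposition. The martingale part $M$ of $X$ satisfies $d\langle M^i,M^j\rangle_t=\tilde a_{ij}(X_t)dt$. For $v\in H^{1,2}(\R^d)$, taken quasi-continuous, $N^v$ is the zero energy part in Fukushima's decomposition of $v(X_t)-v(X_0)$. The Lax--Milgram theorem gives a unique $\hat b^H\in H^{1,2}(\R^d)$ with
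\begin{equation}\label{bH}
\cE^0_1(\hat b^H,\phi)=-\int\langle\hat b,\nabla\phi\rangle\,dx,\qquad\phi\in C_0^\infty(\R^d).
\end{equation}
Put $\beta=b^*\tilde a^{-1}b$ and, for $t\le\tau_D$,
\begin{align*}
Z_t=\exp\Big(&\int_0^t(\tilde a^{-1}b)^*(X_s)\,dM_s-\frac12\int_0^t\beta(X_s)\,ds\\
&+\int_0^tc(X_s)\,ds+N_t^{\hat b^H}-\int_0^t\hat b^H(X_s)\,ds\Big).
\end{align*}
As usual, ``q.e.'' means outside a set of zero capacity.

\begin{thm}\label{main}
Let $d\ge1$, let $D\subset\R^d$ be a bounded Lipschitz domain, and let $p>d/2$. Assume:

(i) $A$ satisfies (\ref{ell});

(ii) $|b|^2$ and $|\hat b|^2$ belong to $L^{p\vee1}(D)$;

(iii) $c\in L^{p\vee1}(D)$, and $c-\dv\hat b\le g$ as distributions on $D$ for some nonnegative $g\in L^{p\vee1}(D)$.

\noindent There is $\delta>0$, depending only on $d$, $p$, $\lambda$, $D$ and $\||b|^2\|_{L^{p\vee1}}$, with the following property. If $\|g\|_{L^{p\vee1}}\le\delta$, then for every $f\in C(\partial D)$ exactly one weak solution $u$ of $Lu=0$ is continuous on $\overline D$ and equals $f$ on $\partial D$. It satisfies
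\begin{equation}\label{rep}
u(x)=E_x\big[Z_{\tau_D}f(X_{\tau_D})\big]\qquad\text{for q.e. }x\in D.
\end{equation}
Moreover, $u\in H^{1,2}(D)$ if and only if $f$ has an extension in $H^{1,2}(D)\cap C(\overline D)$.
\end{thm}

The proof occupies Section 2. It starts from the observation that $\mu=g-c+\dv\hat b$ is a nonnegative distribution, and therefore a measure. In Subsection 2.1 we construct an explicit supersolution $\psi$ and deduce existence. In Subsection 2.2 we prove interior and boundary continuity from a single inequality. In Subsection 2.3 we use $\psi$ again to prove (\ref{rep}), and with it uniqueness. The semigroup representation in \cite[Section 3]{CSZ} is a separate result and is not treated.

The individual devices are classical. Gradient terms are absorbed by a nonlinear change of unknown in \cite{LU} and in the proof of \cite[Theorem 8.16]{GT}, and the exponential of a potential is the $h$-transform of \cite{CZhang}. For sub- and supersolutions see \cite{Am}. Comparison with $L^0$-harmonic functions is a familiar route to continuity for Schr\"odinger operators (cf.\ \cite{CFG}). The moment bound is in the spirit of Khasminskii \cite{Kha}. Obtaining uniqueness from the local martingale $u(X_t)Z_t$ follows \cite{CSZ}.

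\section{Proof of Theorem \ref{main}}

We write $p$ for $p\vee1$ and $\|\cdot\|_r$ for the norm of $L^r(D)$. Put $|\xi|_a^2=\xi^*\tilde a\xi$, so that
\[
|\langle b,\xi\rangle|\le\sqrt\beta\,|\xi|_a,\qquad 0\le\beta\le|b|^2/\lambda.
\]
The distribution $\phi\mapsto\cE^0(v,\phi)$ is denoted by $-L^0v$.

\subsection{Proof of the existence of a weak solution}

The only regularity result we use is the De Giorgi--Nash theorem for $L^0$, in the following form. See \cite[Theorems 8.16, 8.22 and 8.27]{GT}, where symmetry is not assumed. For $d=1$ it follows from $H^{1,2}(D)\subset C(\overline D)$.

\medskip
\noindent{\bf (A)} {\it A weak solution of $L^0h=0$ in an open set has a continuous version there. If $k,|F|^2\in L^p(D)$ and $f\in H^{1,2}(D)\cap C(\overline D)$, then the solution $v\in f+H_0^{1,2}(D)$ of $-L^0v=k+\dv F$ has a version in $C(\overline D)$ that equals $f$ on $\partial D$. When $f=0$, write $v=G(k+\dv F)$. Then $\|Gk\|_\infty\le C_0\|k\|_p$ with $C_0=C_0(d,p,\lambda,D)$.}

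\medskip
From now on we fix
\begin{equation}\label{delta}
\delta=\tfrac14\exp\big(-C_0(1+3\lambda^{-1}\||b|^2\|_p)\big)
\end{equation}
and assume $\|g\|_p\le\delta$.

We recall some elementary facts. Let $O\subset D$ be open. Every nonnegative element of $H_0^{1,2}(O)$ is a limit of nonnegative test functions. If $y\in H^{1,2}(O)$ lies below an element of $H^{1,2}_0(O)$, then $y^+\in H_0^{1,2}(O)$. If also $L^0y\ge0$ in $O$, then $\cE^0(y^+,y^+)=\cE^0(y,y^+)\le0$, so $y\le0$. This is the \emph{maximum principle} for $L^0$. In particular, $G$ preserves positivity. For bounded $v\in H^{1,2}(D)$, $\Phi\in C^2(\R)$ and $\phi\in C_0^\infty(D)$, the chain rule gives
\begin{equation}\label{chain}
\cE^0(\Phi(v),\phi)=\cE^0(v,\Phi'(v)\phi)-\frac12\int_D\Phi''(v)|\nabla v|_a^2\,\phi\,dx.
\end{equation}

Let $q=2p/(p-1)$, with $q=\infty$ if $p=d=1$. Since $p>d/2$, the embedding $H^{1,2}(D)\subset L^q(D)$ is compact. Hence $\|v\|_q\le\varepsilon\|\nabla v\|_2+C_\varepsilon\|v\|_2$ for every $\varepsilon>0$. By H\"older's inequality,
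\[
|(\cE-\cE^0)(u,v)|\le C\big(\|\nabla u\|_2\|v\|_q+\|u\|_q\|\nabla v\|_2+\|u\|_q\|v\|_q\big).
\]
So $\cE$ is bounded on $H^{1,2}(D)$, and we can fix $\gamma>0$ such that $\cE_\gamma$ is coercive on $H^{1,2}_0(D)$. It also follows that a weak solution may be tested against any $\phi\in H^{1,2}(D)$ with compact support.

Define
\[
\mu(\phi)=\int_D\big((g-c)\phi-\langle\hat b,\nabla\phi\rangle\big)\,dx,\qquad\phi\in H_0^{1,2}(D).
\]
This functional is bounded, and (iii) gives $\mu(\phi)\ge0$ for $\phi\ge0$. For bounded $v\in H^{1,2}_{loc}(D)$ and bounded $\phi\in H^{1,2}(D)$ with compact support, the definition of $\cE$ becomes
\begin{equation}\label{split}
\cE(v,\phi)=\cE^0(v,\phi)-\int_D\big(\langle b,\nabla v\rangle+gv\big)\phi\,dx+\mu(v\phi).
\end{equation}

\begin{lem}\label{barrier}
Let $w=G(3\beta+g/\delta)$ and $\psi=2-e^{-w}$. Then $1\le\psi\le2$, $L^0\psi\in L^1(D)$, and
\begin{equation}\label{super}
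-L^0\psi\ge2|\langle b,\nabla\psi\rangle|+2(\delta\beta+g)\psi.
\end{equation}
\end{lem}

\begin{proof}
By (A), $0\le w\le C_0(3\|\beta\|_p+1)$, so $4\delta\le e^{-w}\le1$. By (\ref{chain}),
\[
-L^0\psi=e^{-w}\big(3\beta+g/\delta+\tfrac12|\nabla w|_a^2\big).
\]
Since $\nabla\psi=e^{-w}\nabla w$ and $2|\langle b,\nabla w\rangle|\le2\beta+\frac12|\nabla w|_a^2$, we get
\[
-L^0\psi-2|\langle b,\nabla\psi\rangle|\ge e^{-w}(\beta+g/\delta)\ge4(\delta\beta+g)\ge2(\delta\beta+g)\psi.\qedhere
\]
\end{proof}

\begin{lem}\label{exist}
For $f\in H^{1,2}(D)\cap C(\overline D)$ there is a weak solution $u\in f+H_0^{1,2}(D)$ of $Lu=0$ with $\|u\|_\infty\le2\|f\|_\infty$.
\end{lem}

\begin{proof}
By (\ref{split}) and (\ref{super}), $\cE(\psi,\phi)\ge0$ for nonnegative test functions $\phi$, and hence for all nonnegative $\phi\in H_0^{1,2}(D)$. For $v\in L^2(D)$, let $Tv\in f+H_0^{1,2}(D)$ be the Lax--Milgram solution of
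\[
\cE_\gamma(Tv,\phi)=\gamma\int_Dv\phi\,dx,\qquad\phi\in H_0^{1,2}(D).
\]
The map $T$ is affine and continuous from $L^2(D)$ to $H^{1,2}(D)$, so it is compact on $L^2(D)$.

Put $m=\|f\|_\infty$ and suppose $v\le m\psi$. Since $Tv-m\psi\le Tv-f$, the function $y=(Tv-m\psi)^+$ lies in $H_0^{1,2}(D)$, and
\[
\cE_\gamma(y,y)=\cE_\gamma(Tv-m\psi,y)=\gamma\int_D(v-m\psi)y\,dx-m\,\cE(\psi,y)\le0.
\]
Thus $Tv\le m\psi$. In the same way, $v\ge-m\psi$ implies $Tv\ge-m\psi$. So $T$ maps the closed bounded convex set $\{v\in L^2(D):|v|\le m\psi\}$ into itself. Schauder's theorem gives a fixed point, which is the required solution.
\end{proof}

\subsection{Proof of the continuity of the weak solution}

Put
\[
W=G(\beta+g+\mu)=G(\beta+2g-c+\dv\hat b).
\]
This function is nonnegative. By (A), it is continuous on $\overline D$ and vanishes on $\partial D$.

\begin{lem}\label{compare}
Let $u\in H^{1,2}(D)$ be a weak solution of $Lu=0$ with $|u|\le1$. Let $O\subset D$ be open, and let $h\in u+H_0^{1,2}(O)$ solve $L^0h=0$ in $O$. Then for $0<\varepsilon\le\frac12$,
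\begin{equation}\label{osc}
|u-h|\le\varepsilon+\varepsilon^{-1}\big(W-\inf_OW\big)\qquad\text{a.e. in }O.
\end{equation}
\end{lem}

\begin{proof}
Let $0\le\phi\in C_0^\infty(D)$ and $\chi=(1+2\varepsilon u)\phi$. Then $|\chi|\le2\phi$ and $|u\chi|\le2\phi$. By (\ref{chain}), (\ref{split}) and the positivity of $\mu$,
\begin{align*}
\cE^0(u+\varepsilon u^2,\phi)
&=\int_D\big(\langle b,\nabla u\rangle+gu\big)\chi\,dx-\mu(u\chi)-\varepsilon\int_D|\nabla u|_a^2\,\phi\,dx\\
&\le\int_D\big(2\sqrt\beta\,|\nabla u|_a-\varepsilon|\nabla u|_a^2+2g\big)\phi\,dx+2\mu(\phi)\\
&\le\varepsilon^{-1}\Big(\int_D(\beta+g)\phi\,dx+\mu(\phi)\Big)=\varepsilon^{-1}\cE^0(W,\phi).
\end{align*}
Therefore
\[
y=u-h-\varepsilon(1-u^2)-\varepsilon^{-1}\big(W-\inf_OW\big)
\]
satisfies $L^0y\ge0$ in $O$. Also $y\le u-h\in H_0^{1,2}(O)$, so $y\le0$ by the maximum principle. This is the upper bound for $u-h$. The lower bound follows on replacing $u$ by $-u$.
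\end{proof}

\noindent{\bf Continuity for $f\in H^{1,2}(D)\cap C(\overline D)$.}
Let $u$ be given by Lemma \ref{exist}. After scaling we may assume $|u|\le1$.

Let $x_0\in D$. Take for $O$ a ball around $x_0$ on which $W$ oscillates by at most $\varepsilon^2$. Then $|u-h|\le2\varepsilon$ a.e.\ in $O$, and $h$ is continuous by (A). So the essential upper and lower limits of $u$ at $x_0$ differ by at most $4\varepsilon$.

Let $x_0\in\partial D$. Take $O=D$, so that $h\in f+H_0^{1,2}(D)$ and $\inf_OW=0$. By (A), $h(x)\to f(x_0)$ and $W(x)\to0$ as $x\to x_0$. So the essential upper limit of $|u-f(x_0)|$ at $x_0$ is at most $\varepsilon$.

Since $\varepsilon$ is arbitrary, $u$ has an essential limit at every point of $\overline D$, equal to $f$ on $\partial D$. These limits form a continuous function, which agrees with $u$ at its Lebesgue points.

\medskip
\noindent{\bf Passage to $f\in C(\partial D)$.}
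Let $v$ be a bounded weak solution and $\eta\in C_0^\infty(D)$. Take $\phi=\eta^2v$ in (\ref{split}). Since $\mu(\eta^2v^2)\ge0$,
\[
\frac\lambda2\|\eta\nabla v\|_2^2\le\|v\|_\infty\Big(\frac d\lambda\|\nabla\eta\|_2+\|\eta b\|_2\Big)\|\eta\nabla v\|_2+\|v\|_\infty^2\int_Dg\eta^2\,dx.
\]
Hence
\begin{equation}\label{cacc}
\|\eta\nabla v\|_2\le C_\eta\|v\|_\infty,
\end{equation}
with $C_\eta$ independent of $v$.

By the theorems of Tietze and Weierstrass, $f=\sum_nf_n$ on $\partial D$ for some polynomials $f_n$ with $\sum_n\|f_n\|_\infty<\infty$. Let $u_n\in C(\overline D)$ be the solution just constructed for $f_n$, so that $\|u_n\|_\infty\le2\|f_n\|_\infty$. The series $u=\sum_nu_n$ converges uniformly on $\overline D$ and, by (\ref{cacc}), in $H^{1,2}_{loc}(D)$. Its sum is a weak solution, is continuous on $\overline D$, and equals $f$ on $\partial D$. \qed

\subsection{Proof of the representation and of uniqueness}

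For open $O\subset D$, let $\cS(O)$ be the class of signed Radon measures $\nu$ on $O$ of finite energy, that is,
\[
\int_O|\phi|\,d|\nu|\le C\|\phi\|_{H^{1,2}},\qquad\phi\in C_0^\infty(O).
\]
It contains $k\,dx$ whenever $k\in L^{q'}(O)$, where $q'=2p/(p+1)\le\min(p,2)$.

We use three standard facts about the process of a non-symmetric Dirichlet form. They involve $L^0$ only. All statements about paths hold $P_x$-a.s.\ for q.e.\ $x$.

\medskip
\noindent{\bf (B1)} (Fukushima's decomposition; \cite[Theorem VI.2.5]{MR}, \cite{Kim}, \cite[Chapter 5]{O13}.) {\it For $v\in H^{1,2}(\R^d)$,
\[
v(X_t)-v(X_0)=\int_0^t\nabla v(X_s)^*dM_s+N^v_t.
\]
The integral is a martingale, and $N^v$ is a continuous additive functional with $t^{-1}\int E_x[(N_t^v)^2]\,dx\to0$ as $t\downarrow0$.}

\medskip
\noindent{\bf (B2)} (Revuz correspondence for the process killed on leaving $O$; \cite[Theorem VI.2.4]{MR}, \cite[Chapter 4]{O13}.) {\it Each $\nu\in\cS(O)$ determines a continuous additive functional $K^\nu_t$, $t\le\tau_O$, which is increasing if $\nu\ge0$. Both $\tau_O$ and the total variation of $K^\nu$ have finite expectation. The correspondence is linear and compatible with restriction to smaller open sets. Moreover, $dK^{k\,dx}_t=k(X_t)\,dt$, and $dK_t^{\kappa\nu}=\kappa(X_t)\,dK_t^\nu$ for bounded Borel $\kappa$.}

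\medskip
\noindent{\bf (B3)} (Dynkin's formula; \cite[Chapters 3 and 4]{O13}, and \cite[Section 2]{KR} for the potential term.) {\it If $v\in H^{1,2}(\R^d)$ and $-L^0v=\nu$ in $O$ with $\nu\in\cS(O)$, then $v(X_{\tau_O})$ is integrable and $v(x)=E_x[v(X_{\tau_O})+K^\nu_{\tau_O}]$ for q.e.\ $x\in O$.}

\medskip
The next lemma is known (cf.\ \cite[Theorem 5.4.2]{FOT} and \cite[Theorem 5.2.7]{O88}). We include its short derivation from these facts.

\begin{lem}\label{ito}
Under the assumptions of (B3), $N_t^v=-K_t^\nu$ for $t\le\tau_O$.
\end{lem}

\begin{proof}
By (B3) and the Markov property, $v(X)+K^\nu$ stopped at $\tau_O$ is a martingale. By (B1), so is the continuous process $N^v+K^\nu$ stopped at $\tau_O$. Lebesgue measure is excessive for $X$, so for each integer $l\ge1$,
\[
\int E_x\sum_{j<nl}\big(N^v_{(j+1)/n}-N^v_{j/n}\big)^2dx\le nl\int E_x\big[(N^v_{1/n})^2\big]\,dx\longrightarrow0.
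\]
Since $K^\nu$ has finite variation, for a.e.\ $x$ the stopped martingale has zero quadratic variation under $P_x$, and so vanishes. To pass to q.e.\ $x$, apply the Markov property at time $\varepsilon$, use that $X_\varepsilon$ has a density, and let $\varepsilon\downarrow0$.
\end{proof}

\noindent{\bf The functional $Z$ is a semimartingale.}
As a nonnegative distribution, $\mu$ is a Radon measure on $D$. By mollification, $\mu(\phi)=\int\phi\,d\mu$ for every continuous $\phi\in H^{1,2}(D)$ with compact support. Applying this to $|\phi|$ shows that $\mu\in\cS(D)$. Write $K=K^\mu$.

By (\ref{bH}), $-L^0\hat b^H=\mu+(c-g-\hat b^H)\,dx$ in $D$, and this measure is in $\cS(D)$. Lemma \ref{ito} gives
\[
\int_0^tc(X_s)\,ds+N_t^{\hat b^H}-\int_0^t\hat b^H(X_s)\,ds=\int_0^tg(X_s)\,ds-K_t,\qquad t\le\tau_D.
\]
Let $Y_t=\int_0^t(\tilde a^{-1}b)^*(X_s)\,dM_s$. Its bracket $\int_0^t\beta(X_s)\,ds$ is finite at $\tau_D$, by (B2). Thus
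\[
Z_t=\exp\Big(Y_t+\int_0^t(g-\tfrac12\beta)(X_s)\,ds-K_t\Big)
\]
is a continuous semimartingale on $[0,\tau_D]$. For $r\ge1$, It\^o's formula gives
\[
dZ^r_t=Z^r_t\Big(r\,dY_t+\big(\tfrac{r(r-1)}2\beta+rg\big)(X_t)\,dt-r\,dK_t\Big).
\]
Suppose that $dv(X_t)=\nabla v(X_t)^*dM_t+dB_t$, with $B$ continuous and of finite variation. Then $d\langle Y,v(X)\rangle_t=\langle b,\nabla v\rangle(X_t)\,dt$. So $Z_t^rv(X_t)$ is a local martingale plus the integral of $Z_t^r$ against
\begin{equation}\label{drift}
dB_t+\Big(r\langle b,\nabla v\rangle+\big(\tfrac{r(r-1)}2\beta+rg\big)v\Big)(X_t)\,dt-r\,v(X_t)\,dK_t.
\end{equation}
We use this formula twice.

\medskip
\noindent{\bf A moment bound.}
Take $v=\psi$ and $r=1+\delta$. Apply Lemma \ref{ito} to $w$, extended by zero, and then It\^o's formula to $2-e^{-w(X_t)}$. This gives the required decomposition, with $dB_t=L^0\psi(X_t)\,dt$. Since $r\le2$ and $r(r-1)/2\le\delta$, inequality (\ref{super}) shows that (\ref{drift}) is nonpositive. Hence $Z^r\psi(X)$ stopped at $\tau_D$ is a nonnegative local supermartingale, and so a supermartingale. As $1\le\psi\le2$, for q.e.\ $x\in D$ we obtain
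\begin{equation}\label{moment}
E_x\big[Z_S^{1+\delta}\big]\le2\qquad\text{for all stopping times }S\le\tau_D.
\end{equation}

\noindent{\bf The representation.}
Let $u\in C(\overline D)$ be any weak solution with $u=f$ on $\partial D$. Choose open sets $D_n\uparrow D$ with $\overline{D_n}\subset D_{n+1}$, and put $\tau_n=\tau_{D_n}$. By (\ref{split}),
\[
-L^0u=\big(\langle b,\nabla u\rangle+gu\big)\,dx-u\mu\qquad\text{in }D_n.
\]
This measure is in $\cS(D_n)$, because $u$ is bounded and $\langle b,\nabla u\rangle\in L^{q'}(D_n)$. Apply Lemma \ref{ito} to $\eta u$, where $\eta\in C_0^\infty(D)$ equals $1$ on $D_{n+1}$. For $t\le\tau_n$ it gives the required decomposition of $u(X_t)$, with
\[
dB_t=-\big(\langle b,\nabla u\rangle+gu\big)(X_t)\,dt+u(X_t)\,dK_t.
\]
With $v=u$ and $r=1$, the expression (\ref{drift}) is zero. So $Zu(X)$ stopped at $\tau_n$ is a local martingale. By (\ref{moment}) it is a uniformly integrable martingale, and therefore
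\[
u(x)=E_x\big[Z_{\tau_n}u(X_{\tau_n})\big]\qquad\text{for q.e. }x\in D_n.
\]
The paths are continuous, so $\tau_n\uparrow\tau_D<\infty$ and $Z_{\tau_n}u(X_{\tau_n})\to Z_{\tau_D}f(X_{\tau_D})$ almost surely. By (\ref{moment}) the convergence also holds in $L^1(P_x)$. This proves (\ref{rep}).

\medskip
\noindent{\bf Uniqueness and the last assertion.}
By (\ref{rep}), two solutions in $C(\overline D)$ with the same boundary values agree q.e., and hence everywhere. If $f$ has an extension in $H^{1,2}(D)\cap C(\overline D)$, the unique solution is the one from Lemma \ref{exist}, which lies in $H^{1,2}(D)$. Conversely, if $u\in H^{1,2}(D)$, then $u$ itself is such an extension. This completes the proof of Theorem \ref{main}. \qed

\end{document}
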